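\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exem}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\RPsi}{\mathrm R\Psi}
\newcommand{\RG}{\mathrm R\Gamma}
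\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local models of Hilbert--Siegel schemes of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every totally real field and every prime $p$, we attach a local model to the Hilbert--Siegel schemes of arbitrarily deep level at $p$. It is an affine scheme of finite type in characteristic $p$, defined by quadratic equations on matrices of truncated Witt vectors and by the Lang isogeny. It determines the nearby cycles of the Hilbert--Siegel scheme, with their Galois action, and the perfection of its special fibre. The proof combines Dieudonné theory over perfectoid rings with a Newton iteration.

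\medskip
Pour tout corps totalement réel et tout nombre premier $p$, nous associons aux schémas de Hilbert--Siegel de niveau arbitrairement profond en $p$ un modèle local explicite, de type fini et de caractéristique $p$. Il détermine les cycles proches, avec leur action galoisienne, ainsi que la perfection de la fibre spéciale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article has two aims. The first is to construct a local model for Hilbert--Siegel varieties of arbitrarily deep level at $p$, with no assumption on the ramification of $p$ in the totally real field. The second is to present the method behind it, which replaces a Milnor fibre in mixed characteristic by a Milnor fibre of a scheme of finite type in characteristic $p$. This method also applies to other Shimura varieties of Hodge type.

At parahoric level, local models reduce the computation of nearby cycles, and so of the local terms of the zeta function, to a problem of linear algebra \cite{RZ}, \cite{PZ}. Below parahoric level much less is known. Models of level $\Gamma_1(p)$ were studied by Pappas \cite{Pap}, Haines--Rapoport \cite{HR} and Shadrach \cite{Sha}. Extending work of Haines and Stroh, Liu \cite[Théorème 1.2]{Liu} obtained a local model for Hilbert--Siegel schemes of level $\Gamma_1(p)$ when $p$ is unramified; see \cite{Mar} for the geometry of such models. Pappas and Rapoport \cite{PR3} proposed a general theory for levels of type $\Gamma_1(p)$, and established it for many tamely ramified PEL data with $p$ odd. These results rest on the classifications of Oort--Tate and Raynaud, and concern abelian coverings of degree prime to $p$. Takaya \cite{Tak} has constructed integral models of depth zero. At level $\Gamma(p^m)$ the covering is non-abelian and wildly ramified. The nearby cycles are known to depend only on the $p$-divisible group \cite{Sch1}, but we know of no explicit model of finite type for them, outside the cases covered by Drinfeld level structures.

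To state our result, let $F$ be a totally real field, $p$ any prime, $g\ge1$ an integer and $J$ a subset of $\{1,\dots,g\}$. Let $Y/\ZZ_p$ be the Hilbert--Siegel scheme which classifies abelian schemes together with a flag of isotropic subgroups indexed by $J$ (Definition \ref{defY}). The level is maximal for $J=\varnothing$ and Iwahori for $J=\{1,\dots,g\}$. The corresponding parahoric group scheme $\cG$ is the group of similitudes of an order with involution $(\fA,*)$ in $\mathrm M_{2g}(F\otimes\QQ_p)$. For $N\ge1$, let $L_N\cG$ be the algebraic group $R\mapsto\cG(W_N(R))$ over $\FF_p$, and let $\sigma$ be its Frobenius.

Let $C$ be the completion of $\overline\QQ_p$, let $k$ be its residue field and $C^\flat$ its tilt. We identify $C^\flat$ with the completed algebraic closure of $\FF_p((t))$ by putting $t=(p,p^{1/p},\dots)$, and we set
$$\xi=p-[t].$$
Let $K\subset\cG(\ZZ_p)$ be any open subgroup, and choose $m\ge1$ such that $K$ contains the kernel of $\cG(\ZZ_p)\to\Gamma_m:=\cG(\ZZ/p^m)$. Let $Y_K$ be the normalization of $Y\otimes\mathcal O_C$ in the covering of level $K$ of its generic fibre.

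\begin{defi}\label{defM}
Let $N\ge m$. The scheme $M$ over $\FF_p[[t]]$ is defined by
$$M(R)=\{(\gamma,c)\in(\fA\otimes W_N(R))\times W_N(R)^\times\ :\ \gamma^*\gamma=\gamma\gamma^*=c\,\xi\}.$$
Over $t\ne0$, the equation
\begin{equation}\label{lang}
\sigma(y)=y\gamma,\qquad y\in L_m\cG,
\end{equation}
defines a $\Gamma_m$-torsor. The \emph{local model of level $K$} is the normalization $M_K$ of $M\otimes\mathcal O_{C^\flat}$ in the quotient of this torsor by $K$.
\end{defi}

For a scheme $X$ over one of the rings $\ZZ_p$, $\mathcal O_C$, $\FF_p[[t]]$, $\mathcal O_{C^\flat}$, we write $\overline X$ for the perfection of $X\otimes k$. Let $\vartheta$ and $\rho$ generate the different and the radical of $O=\mathcal O_F\otimes\ZZ_p$. Let $a\ge0$ be the least integer such that
\begin{equation}\label{defa}
p^a\in2\vartheta O\quad\text{if }J=\varnothing,\qquad\qquad p^a\in2\vartheta\rho O\quad\text{if }J\neq\varnothing.
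\end{equation}

\begin{theo}\label{main}
Suppose $N\ge\max(m+a,\,2a+1)$. There is a diagram
$$\overline Y_K\xleftarrow{\ \pi_K\ }Z_K\xrightarrow{\ f_K\ }\overline M_K$$
with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item The morphism $\pi_K$ is a torsor under the perfection of $L_N\cG$. In particular it is perfectly smooth and surjective.
\item For every prime $\ell\ne p$ and every $r\ge1$ there is a canonical isomorphism of complexes of nearby cycles
$$\pi_K^*\,\RPsi_{Y_K}(\ZZ/\ell^r)\cong f_K^*\,\RPsi_{M_K}(\ZZ/\ell^r).$$
It is equivariant for $\Gal(\overline\QQ_p/\QQ_p)$ and for the normalizer of $K$ in $\cG(\ZZ_p)$.
\item If $p$ is odd and unramified in $F$ and $J=\varnothing$, then one may take $N=m$, and $f_K$ is perfectly smooth.
\end{enumerate}
\end{theo}

The action of $\Gal(\overline\QQ_p/\QQ_p)$ on $M_K$ is defined in \S\ref{galois}. The theorem removes both hypotheses of \cite{Liu}, on the level and on the prime, at the cost of a change of characteristic. It compares special fibres and nearby cycles, but it cannot identify the local rings of the total spaces, as \cite{Liu} and \cite{PR3} do at level $\Gamma_1(p)$. We do not claim that $f_K$ is smooth outside case (c). Theorem \ref{hodge} extends the comparison of stalks to Shimura varieties of Hodge type.

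Let us explain the proof. By a theorem of Berkovich, the stalk of the nearby cycles at $x\in Y(k)$ is the cohomology of the Milnor fibre $\tube x$. Over a perfectoid ring with tilt $R^+$, a point of $\tube x$ has a Dieudonné module over $W(R^+)$. In a suitable basis its Frobenius is a matrix $\gamma$ with $\gamma^*\gamma=c\xi$, close to the Frobenius matrix $\delta$ of $x$, and the level structures are the solutions of \eqref{lang}. Let $\MM_\delta$ be the space of all such matrices. We obtain two maps
$$\tube x\longleftarrow\MM_\delta\longrightarrow\tube\delta,$$
where $\tube\delta$ is a Milnor fibre of $M$ and the second map is reduction modulo $p^N$. The first map is a torsor under a contractible group (Proposition \ref{torsor}). This step is the Hilbert--Siegel case of a construction of Gleason \cite{Gle}, see also \cite[\S3.6]{PR2}. We prove it directly, in the form needed for a statement about sheaves.

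The difficulty is that $\MM_\delta$ has infinite dimension, and that the equation $\gamma^*\gamma=c\xi$ is singular when $p$ is ramified or $J\neq\varnothing$. A solution modulo $p^N$ need not lift, so the second map need not be surjective. We show that it nevertheless induces an isomorphism on cohomology (Proposition \ref{trunc}). The reason is that Newton's method retracts the approximate solutions onto the exact ones, and that the segment which joins an approximate solution to its image consists of approximate solutions.

Equation \eqref{lang} is familiar in equal characteristic, where it describes level structures on the restricted shtukas of Genestier--Lafforgue \cite{GL}. On the special fibre, our morphism to $\overline M$ is a variant of the map to restricted local shtukas of Xiao--Zhu \cite{XZ}. What we add is a deformation of finite type over $\FF_p[[t]]$ which carries the level coverings and has the correct nearby cycles.

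The article is organized as follows. In \S2 we define $\cG$ and $Y$, and in \S3 we describe $M$. In \S4 we compare the Milnor fibres. In \S5 we prove Theorem \ref{main} and treat Shimura varieties of Hodge type.

\section{Hilbert--Siegel schemes of arbitrary level}

\subsection{The group $\cG$}

Unadorned tensor products of $\ZZ_p$-modules are over $\ZZ_p$. Let $\Lambda_0=O^{2g}$, with the standard antidiagonal alternating form $\langle\ ,\ \rangle$. The $\ZZ_p$-valued form $\psi=\tr(\vartheta^{-1}\langle\ ,\ \rangle)$ is perfect. For $j\in J$ put $\Lambda_j=\rho O^j\oplus O^{2g-j}$. The dual lattice satisfies $\rho\Lambda_j^\vee\subset\Lambda_j$.

Let $\fA$ be the ring of $O$-linear endomorphisms of $\Lambda_0$ which preserve $\Lambda_j$ and $\Lambda_j^\vee$ for all $j\in J$. It contains $\rho\End_O(\Lambda_0)$ and is stable under the adjoint involution $*$ of $\psi$. For a $\ZZ_p$-algebra $B$ put
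$$\cG(B)=\{h\in(\fA\otimes B)^\times: h^*h\in B^\times\}.$$

This group scheme is smooth, also for $p=2$. Indeed $\fA$ has an $O$-basis formed of multiples of the elementary matrices. The involution permutes this basis up to sign, and it negates the elements which it fixes up to sign. Hence the direct summand $\fA^+$ of self-adjoint elements is the image of $x\mapsto x+x^*$, and $h\mapsto h^*h$ is a smooth morphism $\fA^\times\to\fA^+$. Thus $\cG$ is the usual parahoric group scheme of the chain $\Lambda_\bullet$. Its fibres are connected, so the groups $L_N\cG$ are smooth and connected.

\begin{defi}\label{frame}
Let $B$ be a $p$-torsion-free $\ZZ_p$-algebra. Let $D_0$ be an $O\otimes B$-module with submodules $D_j$ ($j\in J$) and a form with values in an invertible $B$-module. A \emph{frame} of $D_\bullet$ is an $O\otimes B$-linear isomorphism $D_0\to\Lambda_0\otimes B$ which carries each $D_j$ onto $\Lambda_j\otimes B$, and carries the form to $\psi$ for some trivialization of the invertible module.
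\end{defi}

If frames exist Zariski locally on $B$, they are the points of a $\cG$-torsor over $B$.

\subsection{The schemes $Y$ and $Y_K$}

Fix a sufficiently small level $K^p$ away from $p$. We use the moduli problem of \cite[Definition 6.9]{RZ}, presented as in \cite[\S2.1]{Liu}.

\begin{defi}\label{defY}
The scheme $Y/\ZZ_p$ classifies, up to prime-to-$p$ isogeny, the systems $(A,\lambda,\iota,\bar\eta,H_\bullet)$, where
\begin{enumerate}[label=--]
\item $A$ is an abelian scheme of dimension $g[F:\QQ]$, with an action $\iota$ of $\mathcal O_F\otimes\ZZ_{(p)}$, a compatible prime-to-$p$ polarization $\lambda$ given up to a scalar, and a $K^p$-level structure $\bar\eta$;
\item $(H_j)_{j\in J}$ is an increasing family of $O$-stable finite locally free subgroups of $A[\rho]$, and the $\mathfrak p$-part of $H_j$ has order $|O/\mathfrak p|^j$ for each $\mathfrak p\mid p$;
\item each $H_j$ is isotropic: with $A_0=A$ and $A_j=A/H_j$, the homomorphism $\lambda\rho$ on $A[p^\infty]$ is induced by a homomorphism $A_j[p^\infty]\to A_j^\vee[p^\infty]$;
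\item $A$ and the $A_j$ satisfy the determinant condition of Kottwitz.
\end{enumerate}
\end{defi}

The determinant condition is closed, and it holds automatically in characteristic $0$. Hence it holds automatically over a $p$-torsion-free ring.

The frames of $\mathrm H^1_{\text{ét}}(A_\bullet,\ZZ_p)$ form a pro-étale $\cG(\ZZ_p)$-torsor over $Y\otimes\QQ_p$. Its quotient by $K$ is the covering of level $K$ used to define $Y_K$. Its push-out to $\Gamma_m$ will be called the \emph{covering of level $p^m$}. By the reduced fibre theorem, $Y_K$ is finite over $Y\otimes\mathcal O_C$, and likewise $M_K$ is finite over $M\otimes\mathcal O_{C^\flat}$.

\section{The local model}

\subsection{The scheme $M$}

In Witt coordinates the equations of Definition \ref{defM} are polynomial, so $M$ is affine and of finite type. Where $t$ is invertible, $\xi$ is a unit of $W_N(R)$. Hence $(\gamma,c)\mapsto\gamma$ identifies the generic fibre of $M$ with $L_N\cG\otimes\FF_p((t))$. The covering \eqref{lang} is the pull-back of the Lang isogeny $y\mapsto y^{-1}\sigma(y)$ of $L_m\cG$, on which $\Gamma_m$ acts by left multiplication.

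\begin{exem}
Let $F=\QQ$, $J=\varnothing$ and $p>2$. At level $\Gamma(p)$ no Witt vectors are needed. The equations are $\gamma^*\gamma=\gamma\gamma^*=-ct$ and $y^{(p)}=y\gamma$, with $\gamma\in\mathrm M_{2g}$, $c\in\mathbb G_{\mathrm m}$ and $y\in\mathrm{GSp}_{2g}$.
\end{exem}

\begin{exem}
Let $J=\{1,\dots,g\}$ and let $K$ be the pro-$p$ radical of $\cG(\ZZ_p)$. The covering of level $K$ only involves the diagonal entries of $y$ and $\gamma$ modulo $\rho$. After splitting $(O/\rho)\otimes k$ it is given by $y_{i,\nu-1}^p=\gamma_{i,\nu}\,y_{i,\nu}$. These have the form of Raynaud's equations, which underlie the model of \cite{Liu}.
\end{exem}

\subsection{Nearby cycles and the Galois action}\label{galois}

Let $V$ be a finite $\Gamma_m$-module of order prime to $p$. It defines local systems on the generic fibre of $Y$, on $L_m\cG$, and on the generic fibre of $M$. We denote all of them, and their pull-backs, by $\cL_V$. Nearby cycles are taken over $\mathcal O_C$ or $\mathcal O_{C^\flat}$, and are viewed on the perfections of the special fibres.

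The element $\xi$ generates the kernel of $W(\mathcal O_{C^\flat})\to\mathcal O_C$. So for $\tau\in\Gal(\overline\QQ_p/\QQ_p)$ we have $\tau(\xi)=u_\tau\xi$, where $u_\tau$ is a unit with image $1$ in $W(k)$. The formula
$$(\gamma,c)\longmapsto(\tau(\gamma),\,u_\tau\tau(c))$$
defines a semilinear action on $M\otimes\mathcal O_{C^\flat}$. On the generic fibre $L_N\cG\otimes C^\flat$ this is the action on the scalars. It therefore lifts to the covering \eqref{lang}, to $M_K$ and to $\RPsi_M\cL_V$.

\section{Milnor fibres}

\subsection{Two lemmas}

\subsubsection{}
We use small v-sheaves on the category of affinoid perfectoid spaces $\Spa(R,R^+)$ over $C^\flat$, and we describe them by their $(R,R^+)$-points. A rigid space over $C$ or $C^\flat$ defines such a sheaf, with the same cohomology \cite[\S\S14--15]{Sch2}. Put
$$W=W(R^+),\qquad R^{\sharp+}=W/\xi,\qquad \bar R=R^+/R^{\circ\circ}=R^{\sharp+}/R^{\sharp\circ\circ}.$$
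The letter $\varpi$ always denotes one of the elements $t^{1/p^n}$ with $n\ge 0$, and we put
$$\fa=\bigcup_\varpi\,[\varpi]W.$$
The ring $W/[\varpi]$ is $p$-torsion-free and $p$-complete, and $\xi=p$ in it. The ring $R^+/\varpi$ is a quotient of $R^{\sharp+}/p$ by a nilpotent ideal. We have $\fa\cap p^NW=p^N\fa$ and $\fa/p^N\fa=W_N(R^{\circ\circ})$. Since $W$ is $(p,[t])$-adically complete, it is henselian along every ideal contained in the kernel of $W\to\bar R$.

For $x\in Y(k)$, the \emph{Milnor fibre} $\tube x$ consists of the points of $Y(R^{\sharp+})$ with image $x$ in $Y(\bar R)$. Milnor fibres of $M$ are defined in the same way, using $M(R^+)$. Berkovich's theorem \cite[Theorem 3.1, Corollary 3.5]{Ber} says that the natural map
\begin{equation}\label{berk}
(\RPsi_Y\cL_V)_x\longrightarrow\RG(\tube x,\cL_V)
\end{equation}
is an isomorphism, and likewise for $M$.

\subsubsection{}
Let $\BB$ be the closed disc, $\BB(R,R^+)=R^+$. We call a pointed v-sheaf $D$ \emph{contractible} if there is a map $\BB\times D\to D$ which is constant at $0$ and is the identity at $1$. For a sheaf of ideals $\mathfrak b\subset W$, the sheaf $\mathfrak b^d$ is contracted by multiplication by $[s]$, $s\in\BB$. The sheaf $(R^{\sharp\circ\circ})^d$ is contracted by multiplication by $s^\sharp$. If $\mathfrak b$ lies in the kernel of $W\to\bar R$, étale coordinates along the unit section identify $\ker(\cG(W)\to\cG(W/\mathfrak b))$ with $\mathfrak b^d$, so this kernel is contractible. This applies in particular to
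$$H=\ker(\cG(W)\to\cG(W/\fa)).$$

\begin{lemm}\label{homotopy}
Let $\cL$ be a local system of finite abelian groups of order prime to $p$ on a v-sheaf $S$. A morphism $S''\to S'$ over $S$ induces an isomorphism $\RG(S',\cL)\to\RG(S'',\cL)$ in each of the following cases.
\begin{enumerate}[label=\rm(\alph*)]
\item It is an inclusion, and there is a map $\BB\times S'\to S'$ over $S$ which is the identity at one of the points $0,1$ and is a retraction onto $S''$ at the other.
\item It is v-locally on $S'$ a product with a contractible v-sheaf.
\end{enumerate}
\end{lemm}

\begin{proof}
The disc is cohomologically smooth, and its cohomology with compact support is the inverse of its dualizing complex \cite[Theorem 24.1 and its proof]{Sch2}. Hence pull-back along $\BB\times S'\to S'$ is fully faithful, and the sections $0$ and $1$ induce the same map on cohomology. This gives (a), and it gives (b) for a product. The general case of (b) follows by descent along the \v Cech nerve of a trivializing v-cover.
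\end{proof}

\begin{lemm}\label{matrix}
Let $B$ be a local ring and $b$ an element of its maximal ideal. Let $\alpha,\beta$ be matrices of size $h$ with $\alpha\beta=\beta\alpha=b$, whose ranks over the residue field have sum $h$. Then there are invertible matrices $k_1,k_2$ such that, in block form,
$$\alpha=k_1\diag(1,b)k_2,\qquad\beta=k_2^{-1}\diag(b,1)k_1^{-1}.$$
\end{lemm}

\begin{proof}
By row and column operations we may assume $\alpha=\diag(1,\alpha')$, where $\alpha'$ vanishes over the residue field. The equations give $\beta=\diag(b,\beta')$. The hypothesis on ranks makes $\beta'$ invertible, and then $\alpha'=b\beta'^{-1}$.
\end{proof}

\subsection{Dieudonné theory}

\subsubsection{}
Let $\DD(X)$ be the contravariant prismatic Dieudonné crystal of a $p$-divisible group $X$ over a quasi-syntomic ring $S$, with its Frobenius $\varphi$. Put $\TT=\DD(\mu_{p^\infty})$. We use the following results.

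\begin{enumerate}[label=(D\arabic*)]
\item The crystal $\DD(X)$ is finite locally free. The functor $\DD$ is fully faithful and commutes with base change. There is a perfect $\varphi$-equivariant pairing $\DD(X)\times\DD(X^\vee)\to\TT$, through which a polarization defines an alternating form \cite[\S4]{ALB}.

\item If $S=R^{\sharp+}$, a crystal is determined by its value on the prism $(W,\xi)$, which we again write $\DD(X)$. The functor $\DD$ is an anti-equivalence onto the category of finite projective $W$-modules with a $\sigma$-linear endomorphism whose linearization has cokernel killed by $\xi$. The module $\TT$ is free of rank one, and $\varphi$ multiplies a basis by a generator of $(\xi)$. The same holds for a perfect $\FF_p$-algebra $S$ and the prism $(W(S),p)$. In that case $\DD$ is the classical Dieudonné module up to a Frobenius twist. See \cite{Lau2}, \cite[Theorem 17.5.2]{SW} and \cite[\S4]{ALB}.

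\item If $S=R^+/\varpi$, a crystal is determined by its value on the initial prism $(\Delta,p)$. Here $\Delta$ is the $p$-completed divided power envelope of $W$ along $[\varpi^{1/p}]$ \cite[Corollary 2.39, Proposition 7.2]{BS}.

\item Let $X$ be defined over $R^{\sharp+}$. Pro-étale locally on $\Spa(R,R^+)$, applying $\DD$ to $T_pX=\Hom(\QQ_p/\ZZ_p,X)$ gives an isomorphism $\DD(X)\otimes_WW(R)\cong(T_pX)^\vee\otimes W(R)$. It is compatible with Frobenius and with duality \cite[Theorems 14.4.1, 17.5.2]{SW}.
\end{enumerate}

\subsubsection{}
The pair $(W/[\varpi],p)$ is a prism over $R^+/\varpi$, and it receives a map from $(W,\xi)$. Therefore $\DD(X)/[\varpi]$ depends only on the reduction of $X$ to $R^+/\varpi$.

\begin{lemm}\label{rigid}
Let $X$ and $\bar X$ be $p$-divisible groups over $R^{\sharp+}$ and over $k$, and let $S=R^+/\varpi$. Then $\DD$ induces a bijection from $\Hom(X_S,\bar X_S)$ to the set of $\varphi$-equivariant $W(k)$-linear maps $\DD(\bar X)\to\DD(X)/[\varpi]$.
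\end{lemm}

\begin{proof}
By (D1) and (D3), the first set consists of the linear maps $u:\DD(\bar X)\to\DD(X)\otimes_W\Delta$ which are fixed by $\Phi(u)=\varphi u\varphi^{-1}$. Since $p\varphi^{-1}$ preserves $\DD(\bar X)$, each application of $\Phi$ introduces at most one denominator $p$.

Put $\omega=[\varpi^{1/p}]$. The kernel $\mathfrak k$ of $\Delta\to W/[\varpi]$ is the closed $W$-span of the elements $\omega^i/i!$ with $i\ge p$. For such $i$ and $n\ge1$, the integer $(ip^n)!/i!$ has valuation $i(p^n-1)/(p-1)\ge p^n$. Hence $\sigma^n(\mathfrak k)\subset p^{p^n}\mathfrak k$. If $u$ has coefficients in $\mathfrak k$, it follows that $\Phi^n(u)$ has coefficients in $p^{p^n-n}\mathfrak k$. This proves injectivity.

Given an equivariant map modulo $[\varpi]$, lift it to a linear map $u_0:\DD(\bar X)\to\DD(X)$. Then $\Phi(u_0)-u_0$ has coefficients in $p^{-1}[\varpi]W\subset\mathfrak k$. The series $u_0+\sum_{n\ge0}\Phi^n(\Phi(u_0)-u_0)$ converges to a fixed point of $\Phi$ with the required reduction.
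\end{proof}

\subsection{Frames}

Let $S$ be either $R^{\sharp+}$ or a perfect $\FF_p$-algebra, and let $B$ be $W$ or $W(S)$ accordingly. In the second case we read $\xi$ as $p$. A point $y\in Y(S)$ gives modules $D_j=\DD(A_j[p^\infty])$ with $\rho D_0\subset D_j\subset D_0$, and a perfect $\TT$-valued form on $D_0$.

\begin{lemm}\label{frames}
Frames of $D_\bullet$ exist Zariski locally on $B$. They therefore form a $\cG$-torsor $\cP_y$ over $B$.
\end{lemm}

\begin{proof}
Let $\mathfrak n$ be a maximal ideal of $B$. Its residue field $\kappa$ is a perfect quotient of $S$, and $D_j\otimes_BW(\kappa)$ is the Dieudonné module of the fibre of $A_j$. Over $\bar\kappa$, decompose these modules according to the embeddings of the fields $O/\mathfrak p$. Frobenius permutes the components above $\mathfrak p$ cyclically. By the determinant condition, its cokernel on a given component has the same length for $D_0$ and for $D_j$. So the components of $D_0$ above $\mathfrak p$ have equal ranks, and those of $D_0/D_j$ have equal lengths. Moreover $A[\mathfrak p^\infty]$ is self-dual of dimension $g[F_{\mathfrak p}:\QQ_p]$. Thus, over $\kappa$, the module $D_0$ is free of rank $2g$ over $O\otimes W(\kappa)$, and $D_0/D_j$ is free of rank $j$ over $(O/\rho)\otimes\kappa$.

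Now localize at $\mathfrak n$. By Nakayama's lemma and a comparison of ranks, $D_0$ is free over $O\otimes B_{\mathfrak n}$. Apply Lemma \ref{matrix} to the inclusion $D_j\to D_0$, with $b=p$. It shows that $D_0/D_j$ is free over $B_{\mathfrak n}/p$. Since $O/\rho$ is étale over $\FF_p$, this module is projective over $(O/\rho)\otimes B_{\mathfrak n}$, hence free of rank $j$.

The form on $D_0$ comes, through $\tr(\vartheta^{-1}\,\cdot\,)$, from a perfect $O\otimes B_{\mathfrak n}$-bilinear form. The latter is alternating, because it is antisymmetric and there is no $2$-torsion. The isotropy of $H_j$ gives $\rho D_j^\vee\subset D_j$. So the $D_j/\rho D_0$ form a flag of coisotropic direct summands of $D_0/\rho D_0$. Choose a symplectic basis adapted to this flag and lift it to a symplectic basis of $D_0$. This is a frame over $B_{\mathfrak n}$, and it extends to a neighbourhood of $\mathfrak n$.
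\end{proof}

In a frame we can write $\varphi=\gamma\sigma$. The Frobenius preserves $D_j$ and $D_j^\vee=\DD(A_j^\vee[p^\infty])$, so $\gamma\in\fA\otimes B$. The frame determines a basis $e$ of $\TT$, and $\varphi(e)=c\xi e$ with $c\in B^\times$. Since the form is equivariant,
$$\gamma^*\gamma=\gamma\gamma^*=c\,\xi.$$
We call $(\gamma,c)$ the \emph{matrix} of the frame.

Let $\cZ$ be the v-sheaf associated with the pairs $(y,\varepsilon)$, where $y\in Y(R^{\sharp+})$ and $\varepsilon\in\cP_y(W)$. It maps to the generic fibre of $Y$. The matrix of $\varepsilon$ modulo $p^N$ is a point of $M(R^+)$, so $\cZ$ also maps to the generic fibre of $M$. Both maps are Galois equivariant.

\begin{lemm}\label{level}
The covering of level $p^m$ and the covering \eqref{lang} have canonically isomorphic pull-backs to $\cZ$. In particular the two pull-backs of $\cL_V$ agree.
\end{lemm}

\begin{proof}
Let $\eta$ be a frame of $\mathrm H^1_{\text{ét}}(A_\bullet,\ZZ_p)$. By (D4), $\eta\varepsilon^{-1}$ is an element of $\cG(W(R))$ which intertwines $\gamma\sigma$ and $\sigma$. Its reduction modulo $p^m$ therefore solves \eqref{lang}. This defines a morphism of $\Gamma_m$-torsors.
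\end{proof}

\subsection{The Milnor fibre as a quotient}

Fix $x\in Y(k)$ and a frame $z\in\cP_x(W(k))$, with matrix $(\delta,c_0)$. A point $y$ of $\tube x$ is congruent to $x$ modulo some $\varpi$. Its Dieudonné modules modulo $[\varpi]$ are then deduced from those of $x$ by extension of scalars. Let $\cZ_z\subset\cZ$ be the sheaf of pairs $(y,\varepsilon)$ with $y\in\tube x$ and $\varepsilon\equiv z$ modulo some $[\varpi]$. Put
$$\MM_\delta=\{(\gamma,c)\in(\delta+\fA\otimes\fa)\times(c_0+\fa)\ :\ \gamma^*\gamma=\gamma\gamma^*=c\xi\}.$$

\begin{prop}\label{torsor}
The map $\cZ_z\to\tube x$ is an $H$-torsor, and the map $\cZ_z\to\MM_\delta$ given by the matrix of the frame is an isomorphism.
\end{prop}

\begin{proof}
The first assertion holds because $\cP_y$ is smooth and affine, and $W$ is henselian along $[\varpi]$.

Let $(\gamma,c)$ be a point of $\MM_\delta$. Since $\gamma\gamma^*=c\xi$ with $\gamma^*\in\fA\otimes W$, we can apply (D2) to the modules $(\Lambda_j\otimes W,\gamma\sigma)$. We obtain $p$-divisible groups $X_j$ with $O$-action over $R^{\sharp+}$, and isogenies between them. The kernels of $X_0\to X_j$ form an increasing family and are killed by $\rho$.

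Next we construct a polarization. Lift the basis of $\TT/\fa$ determined by $z$ to a basis $e_1$ of $\TT$, and write $\varphi(e_1)=c_1\xi e_1$. Then $c/c_1\in1+\fa$. The product $v=\prod_{n\ge0}\sigma^n(c/c_1)^{-1}$ converges in $1+\fa$, and $e=ve_1$ satisfies $\varphi(e)=c\xi e$. Hence the form $\psi\cdot e$ is $\varphi$-equivariant, and defines an $O$-linear isomorphism $\lambda:X_0\to X_0^\vee$. The inclusions $\rho\Lambda_j^\vee\subset\Lambda_j$ show that the kernels above are isotropic.

Choose $\varpi$ such that all our congruences hold modulo $[\varpi]$. By Lemma \ref{rigid}, the frame $z$ defines homomorphisms over $R^+/\varpi$ from the $X_j$ to the $p$-divisible groups of $x$. They are isomorphisms, because $\mathfrak k$ lies in the Jacobson radical of $\Delta$. By the injectivity in Lemma \ref{rigid}, they are compatible with the $O$-actions, the isogenies and the polarizations.

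The Serre--Tate theorem now gives compatible deformations of $x$ over the rings $R^{\sharp+}/p^n$, for the moduli problem without the determinant condition. They lie in an affine neighbourhood of $x$, so they come from a point $y$ over $R^{\sharp+}$. This ring is $p$-torsion-free, so $y\in Y(R^{\sharp+})$. With its tautological frame, $y$ is a point of $\cZ_z$ with matrix $(\gamma,c)$.

Finally, suppose that $(y,\varepsilon)$ and $(y',\varepsilon')$ have the same matrix. By (D2), $\varepsilon'^{-1}\varepsilon$ comes from an $O$-linear isomorphism between the two chains of $p$-divisible groups. By Lemma \ref{rigid}, this isomorphism is the identity modulo some $\varpi$. By rigidity it respects the polarizations, and the Serre--Tate theorem gives $(y,\varepsilon)=(y',\varepsilon')$.
\end{proof}

\subsection{Truncation}

From now on $N\ge\max(m+a,2a+1)$. We write $\tube\delta$ for the Milnor fibre of $M$ at the reduction of $(\delta,c_0)$ modulo $p^N$. Let $\MM_\delta^{(N)}$ be defined like $\MM_\delta$, but with the two equations imposed only modulo $p^N$.

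\begin{lemm}\label{newton}
There is a retraction $\MM_\delta^{(N)}\to\MM_\delta$ of the form $(\gamma,c)\mapsto(\gamma+\zeta,c)$, with $\zeta\in p^{N-a}\fA\otimes\fa$.
\end{lemm}

\begin{proof}
We first solve the linearized equations in $E=\End_{\ZZ_p}(\Lambda_0)$, and then project to $\fA$. Let $(o_i)$ be a $\ZZ_p$-basis of $O$, and let $(o_i')$ be the dual basis of $\vartheta^{-1}O$ for the trace. The element $\sum o_i\otimes o'_i$ is the separability idempotent of $O[1/p]$. Hence $\Pi(x)=\sum o_ixo_i'$ is a projector from $E[1/p]$ onto $\fA[1/p]$. It is $\fA$-linear on both sides and commutes with $*$. We have $\vartheta\Pi(E)\subset\End_O(\Lambda_0)$, so \eqref{defa} gives
\begin{equation}\label{proj}
\tfrac12\Pi(E)\subset p^{-a}\fA.
\end{equation}

We have $\delta^*\delta=c_0p$, so the elementary divisors of $\delta$ over $W(k)$ are $1$ and $p$. Write $\delta=k_1\diag(1,p)k_2$ in $E\otimes W(k)$. Put $s=k_2^{-1}\diag(1,0)k_1^{-1}$ and $s'=c_0^{-1}k_1\diag(0,1)k_2$. Then
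$$\delta s+s'\delta^*=1,\qquad s\delta+\delta^*s'=1.$$

Let $(\gamma,c)\equiv(\delta,c_0)$ modulo $[\varpi]$. Suppose that the errors
$$e=\gamma^*\gamma-c\xi,\qquad e'=\gamma\gamma^*-c\xi$$
are divisible by $p^n$, with $n\ge N$. They are then divisible by $p^n[\varpi]$. They are self-adjoint, and they satisfy $\gamma e=e'\gamma$ and $e\gamma^*=\gamma^*e'$.

The elements $u=\gamma s+s'\gamma^*$ and $u'=s\gamma+\gamma^*s'$ of $E\otimes W$ are congruent to $1$ modulo $[\varpi]$, so they are invertible. The differences
$$\gamma^*u-u'\gamma^*=es-se',\qquad\gamma u'-u\gamma=e's'-s'e$$
vanish modulo $p^n$. Put $w=u^{-1}s'e$ and $w'=u'^{-1}se'$. Modulo $p^{2n}E\otimes W$ we get
\begin{align*}
\gamma^*w+w'\gamma&\equiv u'^{-1}(\gamma^*s'+s\gamma)e=e,\\
w\gamma^*+\gamma w'&\equiv u^{-1}(s'\gamma^*+\gamma s)e'=e'.
\end{align*}
Put $\zeta_1=-\frac12\Pi(w+w'^*)$. By \eqref{proj}, it lies in $p^{n-a}[\varpi]\fA\otimes W$. Add each of the two congruences to its adjoint and apply $\frac12\Pi$. This gives
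$$\gamma^*\zeta_1+\zeta_1^*\gamma\equiv-e,\qquad\zeta_1\gamma^*+\gamma\zeta_1^*\equiv-e'\pmod{p^{2n-a}\fA\otimes W}.$$
So the errors of $\gamma+\zeta_1$ are divisible by $p^{2n-2a}$, and $2n-2a\ge n+1$.

We iterate this construction. The corrections form a $p$-adically convergent series, with sum $\zeta\in p^{N-a}[\varpi]\fA\otimes W$, and $\gamma+\zeta$ is an exact solution. The formulas are functorial in $(R,R^+)$, and they give $\zeta=0$ when $e=e'=0$.
\end{proof}

\begin{prop}\label{trunc}
Reduction modulo $p^N$ induces an isomorphism
$$\RG(\tube\delta,\cL_V)\xrightarrow{\ \sim\ }\RG(\MM_\delta,\cL_V).$$
\end{prop}

\begin{proof}
The map $\MM_\delta^{(N)}\to\tube\delta$ is a torsor under the contractible additive group $(\fA\oplus\ZZ_p)\otimes p^N\fa$. By Lemma \ref{homotopy}(b), it remains to treat the inclusion $\MM_\delta\subset\MM_\delta^{(N)}$.

With $\zeta$ as in Lemma \ref{newton}, put $\gamma_s=\gamma+[s]\zeta$ for $s\in\BB$. Since $\gamma+\zeta$ is an exact solution,
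$$\gamma_s^*\gamma_s-c\xi=(1-[s])(\gamma^*\gamma-c\xi)+([s]^2-[s])\,\zeta^*\zeta.$$
This is divisible by $p^N$, because $2(N-a)\ge N$. The same holds for $\gamma_s\gamma_s^*-c\xi$. Hence $(\gamma_s,c)$ is a homotopy inside $\MM_\delta^{(N)}$ from the identity to the retraction. Since $N-a\ge m$, we have $\gamma_s\equiv\gamma$ modulo $p^m$. So the homotopy takes place over $L_m\cG$, from which $\cL_V$ is pulled back, and Lemma \ref{homotopy}(a) applies.
\end{proof}

\section{The local model diagram}

\subsection{Nearby cycles}\label{sheaves}

\subsubsection{}
For a perfect $k$-algebra $S$, let $Z(S)$ be the set of pairs formed by a point $y\in Y(S)$ and an element of $\cP_y(W_N(S))$. By Lemma \ref{frames}, $Z$ is an étale torsor over $\overline Y$ under the perfection of $L_N\cG$. An element of $\cP_y(W_N(S))$ lifts to a frame, and the matrix of this frame modulo $p^N$ does not depend on the lift. We obtain a diagram
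$$\overline Y\xleftarrow{\ \pi\ }Z\xrightarrow{\ f\ }\overline M,$$
which is defined over $\FF_p$.

\begin{theo}\label{coeff}
For every finite $\Gamma_m$-module $V$ of order prime to $p$, there is a canonical isomorphism
$$\pi^*\RPsi_Y\cL_V\cong f^*\RPsi_M\cL_V.$$
It is functorial in $V$ and equivariant for $\Gal(\overline\QQ_p/\QQ_p)$.
\end{theo}

We prove this by mapping both sides to a third complex, built from $\cZ$.

\subsubsection{}
A pair $(y,\varepsilon)$ over $R^{\sharp+}$ has a reduction in $Z(\bar R)$. For $U$ étale over $Z$, let $\cZ(U)$ be the v-sheaf associated with the triples $(y,\varepsilon,u)$, where $u\in U(\bar R)$ lifts this reduction. The functor $U\mapsto\cZ(U)$ commutes with finite limits. It preserves coverings, because an étale covering of $\bar R$ lifts to $R^+$. It therefore defines a morphism $\nu$ from the v-site of $\cZ$ to the étale site of $Z$.

Let $Y'$ be étale over $Y\otimes\mathcal O_C$. Since $R^{\sharp+}$ is henselian along $R^{\sharp\circ\circ}$, the sheaf $\cZ(\pi^{-1}\overline{Y'})$ maps canonically to the generic fibre of $Y'$. The same holds for $M$ and $f$, using $R^+$. With Lemma \ref{level}, pull-back of cohomology gives morphisms
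$$\pi^*\RPsi_Y\cL_V\xrightarrow{\ \alpha\ }\mathrm R\nu_*\cL_V\xleftarrow{\ \beta\ }f^*\RPsi_M\cL_V.$$
They are functorial, Galois equivariant and compatible with products. It suffices to show that they are isomorphisms.

\subsubsection{}
We begin with $\alpha$. The torsor $Z$ is étale locally trivial and $L_N\cG$ is smooth. So the étale site of $Z$ has a basis of objects $\overline P$, where $P$ is affine and étale over $(Y\times\mathbb A^d)\otimes\mathcal O_C$, compatibly with the projections to $\overline Y$. Let $P^{\mathrm{rig}}$ be the generic fibre of the $p$-adic completion of $P$. Let $\cY(P)$ be the v-sheaf associated with the pairs $(y,u)$, where $y\in Y(R^{\sharp+})$ and $u\in P(\bar R)$ have the same image in $Y(\bar R)$. There are maps
$$\cZ(\overline P)\longrightarrow\cY(P)\longleftarrow P^{\mathrm{rig}}$$
over the generic fibre of $Y$.

By Hensel's lemma, the first map is a torsor under $\ker(\cG(W)\to\cG(W_N(\bar R)))$, and the second is a torsor under $(R^{\sharp\circ\circ})^d$. Both groups are contractible. By Lemma \ref{homotopy}(b), the three sheaves have the same cohomology.

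The morphism $\alpha$ is defined in the same way for each of them, compatibly with these two maps. For $P^{\mathrm{rig}}$ it is the composite
$$\RG(\overline P,\pi^*\RPsi_Y\cL_V)\longrightarrow\RG(\overline P,\RPsi_P\cL_V)\longrightarrow\RG(P^{\mathrm{rig}},\cL_V).$$
The first arrow is an isomorphism by smooth base change. The second is an isomorphism by the comparison of algebraic and formal nearby cycles \cite[Theorem 3.5.13]{Hub}. Hence $\alpha$ is an isomorphism.

\subsubsection{}
Since $Z$ is the perfection of a scheme of finite type over $k$, we can test $\beta$ at the points $\bar z\in Z(k)$. Let $x=\pi(\bar z)$, and lift $\bar z$ to a frame $z$ with matrix $(\delta,c_0)$. The sheaf $\cZ_z$ maps to $\cZ(U)$ for every étale neighbourhood $U$ of $\bar z$. This gives a morphism
$$\mathrm{res}:(\mathrm R\nu_*\cL_V)_{\bar z}\longrightarrow\RG(\cZ_z,\cL_V).$$

The composite $\mathrm{res}\circ\alpha_{\bar z}$ is \eqref{berk} followed by pull-back along $\cZ_z\to\tube x$. It is an isomorphism by Proposition \ref{torsor} and Lemma \ref{homotopy}(b). So $\mathrm{res}$ is an isomorphism.

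The composite $\mathrm{res}\circ\beta_{\bar z}$ is the analogue of \eqref{berk} for $M$, followed by pull-back along $\cZ_z\cong\MM_\delta\to\tube\delta$. It is an isomorphism by Proposition \ref{trunc}. Hence $\beta_{\bar z}$ is an isomorphism, and Theorem \ref{coeff} is proved. \qed

\begin{rema}
Let $x\in Y(\FF_q)$. By Lemma \ref{frames}, its Dieudonné module has a frame over $W(\FF_q)$, whose matrix defines a point $\delta\in M(\FF_q)$. Apply Theorem \ref{coeff} to the regular representations $(\ZZ/\ell^r)[\Gamma_m]$ and pass to the limit. Every element of $\Gal(\overline\QQ_p/\QQ_q)\times\Gamma_m$ then has the same trace on the $\ell$-adic nearby cycles of level $p^m$ above $x$ and above $\delta$. Traces of this kind define the test functions of \cite{Sch1}. They can thus be computed from the equations of Definition \ref{defM}.
\end{rema}

\subsection{The special fibre at level $K$}

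We prove parts (a) and (b) of Theorem \ref{main}. Put
$$Z_1=Z\times_{\overline Y}\overline Y_K,\qquad Z_2=Z\times_{\overline M}\overline M_K.$$
The projections $q_i:Z_i\to Z$ are perfections of finite morphisms. Take for $V$ the ring of $\ZZ/\ell^r$-valued functions on $K\backslash\Gamma_m$. Then $\cL_V$ is the direct image of the constant sheaf of the covering of level $K$. Nearby cycles commute with finite direct images. So the two sides of Theorem \ref{coeff} are the direct images, under $q_1$ and $q_2$, of the pull-backs of $\RPsi_{Y_K}(\ZZ/\ell^r)$ and $\RPsi_{M_K}(\ZZ/\ell^r)$.

The schemes $Y_K$ and $M_K$ are normal and flat, so their sheaves $\mathrm R^0\Psi(\ZZ/\ell^r)$ are equal to $\ZZ/\ell^r$. In degree $0$ we therefore obtain an isomorphism of sheaves of rings
\begin{equation}\label{rings}
q_{1*}(\ZZ/\ell^r)\cong q_{2*}(\ZZ/\ell^r).
\end{equation}

We claim that \eqref{rings} comes from an isomorphism $Z_1\cong Z_2$. The primitive idempotents of a stalk are the points of the geometric fibre. So \eqref{rings} gives bijections between the geometric fibres of $q_1$ and $q_2$. Let $\Xi\subset Z_1\times_ZZ_2$ be their graph. Stratify $Z$ so that $q_1$ and $q_2$ are finite étale over each stratum. Over a stratum the bijections come from an isomorphism of coverings, so $\Xi$ is constructible. The cospecialization maps of $q_{i*}(\ZZ/\ell^r)$ are dual to the specialization maps between the fibres of $q_i$, so $\Xi$ is stable under specialization. Hence $\Xi$ is closed. With its reduced structure, it is integral over each $Z_i$ and bijective on geometric points. A universal homeomorphism of perfect schemes is an isomorphism, and the claim follows.

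On $k$-points, this isomorphism matches the connected components of the coverings of $\tube x$ and $\tube\delta$. So it does not depend on $\ell$ or $r$. Put $Z_K=Z_1=Z_2$. The projections $\pi_K$ and $f_K$ are base changes of $\pi$ and $f$, which gives (a).

For the map $q:Z_K\to Z$, the functor $q_*$ is an exact equivalence between sheaves of $\ZZ/\ell^r$-modules and sheaves of $q_*(\ZZ/\ell^r)$-modules, as one checks on stalks. The morphisms $\alpha$ and $\beta$ are linear over the ring \eqref{rings}. Theorem \ref{coeff} therefore gives the isomorphism in (b). Its equivariance under the normalizer of $K$ follows from functoriality in $V$.

\subsection{Smoothness}

We prove part (c). Here $a=0$, so $N=m$ is allowed. It suffices to show that $f$ is perfectly smooth.

Let $\mathcal B$ be the stack over $k$ of truncated Barsotti--Tate groups of level $N$, with an $O$-action and a compatible perfect alternating pairing with values in an étale form of $\mu_{p^N}$. For $p$ odd and unramified, Wedhorn proved that truncation is formally smooth on deformations of principally polarized $p$-divisible groups with $O$-action \cite[\S2]{Wed}. With the Serre--Tate theorem, this says that $Y\otimes k\to\mathcal B$ is smooth.

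Let $\overline M{}^\circ\subset\overline M$ be the open subset where $\gamma$ modulo $p$ has rank $g$ at each embedding of a field $O/\mathfrak p$. It contains the image of $f$. On it, the operators $\gamma\sigma$ and $\sigma^{-1}c^{-1}\gamma^*$ make $\Lambda_0\otimes W_N$ a truncated Dieudonné module. The form $\psi$ is a pairing with values in the truncated Dieudonné module $(W_N,\,cp\sigma,\,\sigma^{-1}c^{-1})$.

Over a perfect ring, truncated Dieudonné modules are equivalent to truncated Barsotti--Tate groups, by a theorem of Gabber and Lau \cite[\S6]{Lau1}. We obtain a morphism $\overline M{}^\circ\to\mathcal B$, and the same equivalence identifies $Z$ with the perfection of $(Y\otimes k)\times_{\mathcal B}\overline M{}^\circ$. This fibre product is smooth over $\overline M{}^\circ$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Shimura varieties of Hodge type}

\subsubsection{}
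We now change notation. Let $(G,X)$ be a Shimura datum of Hodge type and $\cG$ a parahoric model of $G_{\QQ_p}$. Let $Y$ be the canonical integral model of level $\cG(\ZZ_p)$ \cite{PR1}, \cite{DHKZ}. We assume that a Hodge embedding extends to a closed immersion $\cG\to\GL(\Lambda)$, where $\Lambda$ is a lattice of rank $2d$. This can be arranged, for instance, when $p>2$, the group is tamely ramified and $\cG$ is the stabilizer of a point of the building \cite{KP}. Replacing $\Lambda$ by its dual if necessary, we assume that the cocharacter $\mu$ which bounds the universal shtuka has weights $0$ and $1$ on $\Lambda$.

Let $\cM\subset\End(\Lambda)^2\times\mathbb A^1$ be the schematic closure of the image of
$$\cG\times\mathbb G_{\mathrm m}\ni(\gamma,b)\longmapsto(\gamma,\,b\gamma^{-1},\,b).$$
Let $M(R)$ be the set of points of $\cM(W_N(R))$ with $b=\xi$. As before, $M$ is affine and of finite type over $\FF_p[[t]]$, and its generic fibre is $L_N\cG\otimes\FF_p((t))$. The Galois group acts as in \S\ref{galois}, the second matrix being rescaled by $u_\tau^{-1}$.

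\begin{theo}\label{hodge}
There is an integer $a\ge0$, depending only on $\cG\to\GL(\Lambda)$, with the following property. Let $N\ge\max(m+a,2a+1)$ and $x\in Y(k)$. Then there are a point $\delta\in M(k)$ and a union $T$ of connected components of $\tube\delta$ such that
$$(\RPsi_Y\cL_V)_x\cong\RG(T,\cL_V)$$
for every finite $\Gamma_m$-module $V$ of order prime to $p$. The isomorphism is functorial in $V$ and equivariant for the inertia group of the local reflex field.
\end{theo}

The right-hand side is a sum of stalks of the nearby cycles of the normalization of $M\otimes\mathcal O_{C^\flat}$.

\subsubsection{}
In place of Proposition \ref{torsor} we use Gleason's theorem \cite{Gle}, \cite[\S3.6]{PR2}. We combine it with the description of the formal completions of $Y$, which is part of the definition of a canonical model \cite[\S4.2]{PR1}. The result is as follows.

There is an element $\delta\in G(W(k)[1/p])$ of the $\mu$-admissible locus attached to $x$. Let $\MM_\delta^\mu$ be the sheaf of those $\gamma\in\cG(W[1/\xi])$ which are congruent to $\delta$ modulo some $[\varpi]$ and have relative position $\mu$ along $\xi=0$. Then $\MM_\delta^\mu$ is an $H$-torsor over $\tube x$. On it, the universal shtuka becomes the trivial torsor with Frobenius $\gamma\sigma$.

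The level coverings are those attached to the universal shtuka, so they pull back to \eqref{lang}. These constructions are defined over the completed maximal unramified extension of the local reflex field. The matrices $\delta$ and $p\delta^{-1}$ are integral and have rank $d$ modulo $p$. Thus $(\delta,p\delta^{-1},p)$ defines a point of $M(k)$, which we again call $\delta$.

\begin{proof}[Proof of Theorem \ref{hodge}]
Let $\cM^\circ\subset\cM$ be the open subset where both matrices have rank at least $d$. We first show that $\cM^\circ\otimes\overline\QQ_p$ is smooth over $\mathbb A^1$. This is clear where $b\neq0$. Through a point with $b=0$, choose an arc whose generic point lies in $G\times\mathbb G_{\mathrm m}$. By the Cartan decomposition, this arc is a translate of a cocharacter of $G$. By the rank condition, the weights of that cocharacter are $0$ and the valuation of $b$. So it is a multiple of a cocharacter $\mu'$ of $G$ with weights $0$ and $1$. After translating by $G\times G\times\mathbb G_{\mathrm m}$, our point is the value at $b=0$ of $(\mu'(b),b\mu'(b)^{-1},b)$.

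Let $U^\pm$ and $L$ be the unipotent and Levi subgroups of $\GL(\Lambda)$ attached to $\mu'$. The row and column operations of Lemma \ref{matrix} identify a neighbourhood of our point in the scheme $\{\gamma\gamma'=\gamma'\gamma=b\}$ with $U^+\times L\times U^-\times\mathbb A^1$, through $\gamma=u^+l\mu'(b)u^-$. For $b\ne0$, this element lies in $G$ if and only if $u^+$, $l$ and $u^-$ do. So in this chart $\cM$ is $(U^+\cap G)\times(L\cap G)\times(U^-\cap G)\times\mathbb A^1$, which is smooth over $\mathbb A^1$.

Next we construct a retraction. Write $\cM=\Spec\ZZ_p[b,\underline X]/(f_1,\dots,f_h)$, and let $\mathfrak h$ be Elkik's Jacobian ideal relative to $\ZZ_p[b]$. Let $Q$ be the product of a minor of size $d$ of the first matrix and one of the second. By the first step there is an integer $a$ such that $p^a\in\mathfrak h+(f_i)$ after inverting any such $Q$. Choose $Q$ to be a unit at $\delta$. Let $B$ be the $p$-adic completion of the subring $\ZZ_p[b,\underline X,Q^{-1},f_i/p^N]$ of $\QQ_p[b,\underline X,Q^{-1}]$, and let $\mathfrak i\subset B$ be the ideal generated by the $f_i/p^N$.

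We use Elkik's lemma \cite[Lemme 1]{Elk}, \cite[Lemma 5.4.8]{GR}: over a $p$-complete, $p$-torsion-free noetherian ring, if $N>2a$, $p^a\in\mathfrak h(\underline X)$ and $f_i(\underline X)\in p^N\mathfrak i$, then there is an exact solution congruent to $\underline X$ modulo $p^{N-a}\mathfrak i$. It applies to the tautological point over $B$.

Let $\MM_\delta$ and $\MM_\delta^{(N)}$ be the sheaves of exact solutions and of solutions modulo $p^N$ over $W$, with $b=\xi$, which are congruent to $(\delta,p\delta^{-1})$ modulo $\fa$. A point of $\MM_\delta^{(N)}$ defines a homomorphism $B\to W$. It sends $\mathfrak i$ into $\fa$, and it sends $\mathfrak i$ to zero if the point lies in $\MM_\delta$. So Elkik's solution specializes to a retraction $\underline X\mapsto\underline X+\zeta$ as in Lemma \ref{newton}. Taylor's formula gives
$$f_i(\underline X+[s]\zeta)\equiv(1-[s])f_i(\underline X)\pmod{p^{2(N-a)}}.$$
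The proof of Proposition \ref{trunc} therefore applies, and shows that $\RG(\tube\delta,\cL_V)\cong\RG(\MM_\delta,\cL_V)$.

It remains to compare $\MM_\delta$ and $\MM_\delta^\mu$. A point of $\MM_\delta$ is an element $\gamma\in\cG(W[1/\xi])$, congruent to $\delta$, such that $\gamma$ and $\xi\gamma^{-1}$ have entries in $W$. Since $W/\xi$ is reduced and $p$-torsion-free, this last condition means that the relative position of $\gamma$ has weights $0$ and $1$ at every geometric point. There are finitely many such relative positions. They are minuscule, so their Schubert cells are closed. Hence $\MM_\delta^\mu$ is open and closed in $\MM_\delta$. By the isomorphism in degree $0$ with constant coefficients, it is the inverse image of an open and closed subset $T$ of $\tube\delta$. We conclude that
$$\RG(T,\cL_V)\cong\RG(\MM_\delta^\mu,\cL_V)\cong\RG(\tube x,\cL_V)\cong(\RPsi_Y\cL_V)_x.$$
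All these isomorphisms are pull-backs along equivariant maps.
\end{proof}

\end{document}
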